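# A short proof of the Buff–Gauthier theorem on perturbations of flexible Lattès maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buff and Gauthier proved that every flexible Lattès map is a limit of strictly postcritically finite rational maps that are not Lattès maps. We give a short proof that uses neither hyperbolic sets nor holomorphic motions. Summing one geometric series gives an explicit limit for the perturbed critical orbits. The theorem then reduces to the fact that two lines in $\mathbb C^2$ cross.

## 1. Introduction

A rational map is *strictly postcritically finite* if the orbit of every critical point meets a repelling cycle. A rational map $f$ of degree $D\ge2$ is a *Lattès map* if $f\circ\Theta=\Theta\circ L$ for an affine self-map $L$ of a torus $\mathbb C/\Lambda$ and a nonconstant holomorphic map $\Theta:\mathbb C/\Lambda\to\widehat{\mathbb C}$. It is *flexible* if one can take $\Theta$ of degree two, ramified at $\frac12\Lambda/\Lambda$, and
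$$L(u)=au+b,\qquad a\in\mathbb Z,\quad a^2=D,\quad 2b\in\Lambda .$$

**Theorem** (Buff–Gauthier [BG]). *Every flexible Lattès map is a limit of strictly postcritically finite rational maps of the same degree that are not Lattès maps.*

### Previous work

Bassanelli and Berteloot [BB] introduced the bifurcation measure and showed that its support contains the isolated Lattès maps. Buff and Epstein [BE] showed that the support is the closure of the set of strictly postcritically finite maps other than flexible Lattès maps. The theorem answers a question of theirs, and it implies that flexible Lattès maps also lie in the support.

To my knowledge, the only proof in the literature is that of [BG], whose approach was suggested by Milnor. It uses a two-parameter family with two free critical values, and aims these values at preperiodic points that move with the parameters. To control these targets, it places them in an infinite compact invariant set, shows by Mañé's theorem that this set is hyperbolic, and invokes the holomorphic motion of hyperbolic sets. It then computes velocities of the motion in three cases, solves the two critical relations separately, and intersects the solution curves.

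### What is new

I keep from [BG] the family (up to conjugacy), the scale $D^{-n}$, the observation that the two free critical values move in opposite directions, and the use of Gaussian rational lattices. There are two simplifications.

1. **The targets do not move.** We send the free critical values into $\{0,\infty\}$, which is invariant under every map of the family. The method of [BG] must avoid these targets, because an orbit that reaches the postcritical set from outside passes through a critical point. With fixed targets, the invariant set, Mañé's theorem and the holomorphic motion are all unnecessary.
2. **The critical orbits have an explicit limit.** One computation gives this limit for all flexible Lattès maps, and the limiting critical relations are linear equations. Rescaling limits of this kind go back to Poincaré and, in parameter space, to Tan Lei [T]. The one needed here is proved directly.

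Besides elementary properties of the Weierstrass function, we use only two standard facts.

**(A)** A Lattès map has at most four postcritical points [M1, §§2–4].

**(B)** *Hurwitz's theorem in two variables.* Let $U\subset\mathbb C^2$ be open, and let holomorphic maps $F_n:U\to\widehat{\mathbb C}\times\widehat{\mathbb C}$ converge locally uniformly to $F$. If $z$ is isolated in $F^{-1}(F(z))$, then for large $n$ there are points $z_n\to z$ with $F_n(z_n)=F(z)$.

Fact (B) holds because the local degree of $F$ at $z$ is positive [M2, Appendix B], and degree is stable under small perturbations.

## 2. The family

Let $\mathbb H$ be the upper half-plane. Every nonzero class in $\frac12\Lambda/\Lambda$ contains half of a primitive vector of $\Lambda$. After choosing a basis and rescaling, we may therefore assume that
$$\Lambda=\mathbb Z+\gamma\mathbb Z,\qquad \gamma\in\mathbb H,\qquad b\in\{0,\gamma/2\}.$$
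After conjugating $f$ by a Möbius map, we may assume that $\Theta$ is
$$P(u)=\wp(u)-\wp(\gamma/2).$$
Fix $a$, fix the choice $b=0$ or $b=\gamma/2$, and let $\gamma$ vary. The relation $f\circ P=P\circ L$ defines a holomorphic family $f=f_\gamma$. We usually omit $\gamma$ from the notation.

The function $P$ has a double pole at $0$ and a double zero at $\gamma/2$. Its critical points on the torus form the set
$$\Omega=\{0,\ \gamma/2,\ \omega_1,\ \omega_2\},\qquad \omega_1=\tfrac12,\quad \omega_2=\tfrac{1+\gamma}2 .$$
Their images $\infty$, $0$, $v=P(\omega_1)$, $w=P(\omega_2)$ are distinct. On $\Omega$, the map $L$ is the constant $b$ if $a$ is even, and the translation by $b$ if $a$ is odd. Hence $f$ maps $\{0,\infty\}$ into itself, and
$$L^n=L\ \text{ on }\Omega\quad\text{for every odd }n\geq 1. \tag{1}$$

Since $L$ is unramified, the critical values of $f$ lie in $P(\Omega)=\{0,\infty,v,w\}$. Both $v$ and $w$ are critical values. Indeed, $\omega_j$ has $D\ge4$ preimages under $L$, at most one of them lies in $\Omega$, and $P$ maps the others to critical points of $f$.

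We perturb $f$ to
$$g(z)=g_{\gamma,t}(z)=f_\gamma(e^tz),\qquad t\in\mathbb C .$$
The map $g$ has the same critical values as $f$ and agrees with $f$ on $\{0,\infty\}$. So only the orbits of $v$ and $w$ need to be controlled.

## 3. The limit of the critical orbits

**Lemma.** *There is a holomorphic function $\kappa:\mathbb H\to\mathbb C\setminus\{0\}$ such that, with $t=u^2/(\kappa(\gamma)D^n)$, the maps*
$$F_n(\gamma,u)=\bigl(g_{\gamma,t}^{\,n}(v),\ g_{\gamma,t}^{\,n}(w)\bigr)$$
*converge locally uniformly on $\mathbb H\times\mathbb C$, as $n\to\infty$ through odd integers, to*
$$F(\gamma,u)=\bigl(P(L\omega_1+u),\ P(L\omega_2+iu)\bigr).$$

**Proof.** *Coordinates.* For $\omega\in\Omega$, the function $P(\omega+u)$ is even in $u$ and has local degree two at $u=0$. Thus
$$\psi_\omega(x)=P(\omega+\sqrt x\,)$$
is meromorphic on $\mathbb C$, is injective near $0$, and depends holomorphically on $\gamma$. In these coordinates $f$ is linear:
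$$f(\psi_\omega(x))=\psi_{L\omega}(Dx)\qquad(x\in\mathbb C). \tag{2}$$
For small $x$ and $t$, the function $\psi_\omega^{-1}(e^t\psi_\omega(x))-x$ is holomorphic and vanishes when $t=0$. So we can write
$$e^t\psi_\omega(x)=\psi_\omega\bigl(x+t\,h_\omega(x,t)\bigr), \tag{3}$$
where $h_\omega$ is holomorphic in $(\gamma,x,t)$ near $\mathbb H\times\{(0,0)\}$. Put $\varepsilon_\omega=h_\omega(0,0)$.

*The constant $\kappa$.* Multiplication by $e^t$ fixes $0$ and $\infty$, so $\varepsilon_0=\varepsilon_{\gamma/2}=0$. For $j=1,2$, differentiating (3) in $t$ gives $\varepsilon_{\omega_j}=\psi_{\omega_j}(0)/\psi_{\omega_j}'(0)\neq0$. The elliptic function $P(u)P(u+\gamma/2)$ has no poles, so it is a nonzero constant. Hence $\psi_{\omega_1}\psi_{\omega_2}$ is constant, and taking its logarithmic derivative gives
$$\varepsilon_{\omega_2}=-\varepsilon_{\omega_1}.$$
It follows that $\varepsilon_{L\omega}=\eta\,\varepsilon_\omega$ for all $\omega\in\Omega$, where $\eta$ is $0$, $1$ or $-1$ according as $L|_\Omega$ is constant, the identity, or the translation by $\gamma/2$. Set
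$$\kappa_\omega=\sum_{j\ge0}D^{-j}\varepsilon_{L^j\omega}=\frac{\varepsilon_\omega}{1-\eta/D},\qquad \kappa=\kappa_{\omega_1}=-\kappa_{\omega_2}\ne0 .$$

*Iteration.* We claim that, for $\omega\in\Omega$ and odd $n\to\infty$,
$$g_{\gamma,\,s/D^n}^{\,n}(P(\omega))\longrightarrow\psi_{L\omega}(\kappa_\omega s) \tag{4}$$
locally uniformly in $(\gamma,s)\in\mathbb H\times\mathbb C$. The lemma follows on taking $s=u^2/\kappa$, since then $\kappa_{\omega_1}s=u^2$ and $\kappa_{\omega_2}s=(iu)^2$.

Let $\gamma$ range over a compact set, and let $|s|\le R$. Choose $\delta,M>0$ so that, for all four half-periods, (3) holds and $|h_\omega|\le M$ whenever $|x|,|t|\le\delta$. Fix an even $k\geq 0$ with $2MR\,D^{-k}\le\delta$. Let $n>k$ be odd and so large that $RD^{-n}\le\delta$, and put $t=s/D^n$. Define
$$x_0=0,\qquad x_{j+1}=D\bigl(x_j+t\,h_{L^j\omega}(x_j,t)\bigr).$$
As long as $|x_0|,\dots,|x_{m-1}|\le\delta$, equations (2) and (3) give $g^m(P(\omega))=\psi_{L^m\omega}(x_m)$, and the recursion gives
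$$x_m=D^{m-n}s\sum_{j=0}^{m-1}D^{-j}h_{L^j\omega}(x_j,t),\qquad\text{so}\qquad |x_m|\le 2MR\,D^{m-n}. \tag{5}$$
By induction and the choice of $k$, these statements hold for all $m\le n-k$.

For each fixed $j$, both $x_j$ and $t$ tend uniformly to $0$ as $n\to\infty$. The $j$-th term of the sum in (5) therefore tends uniformly to $D^{-j}\varepsilon_{L^j\omega}$, and it is bounded by $MD^{-j}$. Hence $x_{n-k}\to D^{-k}\kappa_\omega s$ uniformly. Since $n-k$ is odd, (1) gives
$$g^{n-k}(P(\omega))\longrightarrow\psi_{L\omega}(D^{-k}\kappa_\omega s).$$
Now apply $g^k$, which tends to $f^k$ uniformly in the spherical metric. By (1) and (2), the result is (4). $\square$

## 4. Proof of the theorem

The points
$$\gamma_0=\frac{p+iq}{r},\qquad p,q,r\in\mathbb Z,\quad q,r>0,\quad p\equiv q\equiv a \pmod 2,$$
are dense in $\mathbb H$, since for each $r$ they form a grid of mesh $2/r$. It therefore suffices to approximate $f_{\gamma_0}$ for such a $\gamma_0$.

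**Choice of parameters.** The set of zeros and poles of $P$ is the lattice $\mathbb Z+\frac\gamma2\mathbb Z$. Both $L\omega_1$ and $L\omega_2$ are congruent to $a/2$ modulo this lattice. So the first and second coordinates of $F$ lie in $\{0,\infty\}$ on the respective lines
$$u=\frac q2\qquad\text{and}\qquad iu=\frac{r\gamma-p}2 .$$
These lines meet only at $z=(\gamma_0,q/2)$. The lattice is discrete, uniformly for $\gamma$ near $\gamma_0$, so near $z$ each coordinate of $F$ lies in $\{0,\infty\}$ only on the corresponding line. Thus $z$ is isolated in $F^{-1}(F(z))$.

By the lemma and (B), for large odd $n$ there are points $(\gamma_n,u_n)\to(\gamma_0,q/2)$ with $F_n(\gamma_n,u_n)\in\{0,\infty\}^2$. Put
$$t_n=\frac{u_n^2}{\kappa(\gamma_n)D^n},\qquad g_n=g_{\gamma_n,t_n}.$$
Then $t_n\to0$ and $g_n\to f_{\gamma_0}$. Also $t_n\ne0$ for large $n$, because $q\neq0$. From now on, $v$, $w$, $\psi_\omega$ and $h_\omega$ are taken at $\gamma=\gamma_n$.

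**The map $g_n$ is strictly postcritically finite for large $n$.** Its critical values lie in $\{0,\infty,v,w\}$, and $g_n^{\,n}$ sends $v$ and $w$ into $\{0,\infty\}$. So every critical orbit ends in a cycle contained in $\{0,\infty\}$. Such a cycle is also a cycle of $f_{\gamma_0}$, for which its multiplier is $D$ or $D^2$ by (2). By continuity it is repelling for $g_n$.

**The map $g_n$ is not a Lattès map for large $n$.** By (2) and (3),
$$g_n(v)=\psi_{L\omega_1}\bigl(Dt_n\,h_{\omega_1}(0,t_n)\bigr),\qquad g_n(w)=\psi_{L\omega_2}\bigl(Dt_n\,h_{\omega_2}(0,t_n)\bigr).$$
The two arguments are asymptotic to $ct_n$ and $-ct_n$, where $c=D\varepsilon_{\omega_1}(\gamma_0)\neq0$. They are therefore small, nonzero and distinct. On a small disc about $0$, independent of $n$, the four maps $\psi_\omega$ are injective and have disjoint images. Hence $g_n(v)$ and $g_n(w)$ are distinct and lie outside $\{0,\infty,v,w\}$. Since $v$ and $w$ are critical values and $g_n^{\,n}(v)\in\{0,\infty\}$, the points
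$$v,\quad w,\quad g_n(v),\quad g_n(w),\quad g_n^{\,n}(v)$$
are five distinct postcritical points of $g_n$. By (A), $g_n$ is not a Lattès map. $\blacksquare$
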